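\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist{leftmargin=*}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem (A)}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathcal M}
\newcommand{\CL}{\mathcal L}
\newcommand{\CF}{\mathcal F}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\MM}{\mathbb M}
\newcommand{\mfp}{\mathfrak p}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

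\title[A short proof of model-theoretic Elekes-Szab\'o]{A short proof of the Elekes-Szab\'o theorem for stable and o-minimal hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chernikov, Peterzil and Starchenko proved that a fiber-algebraic relation of any arity, definable in a stable reduct of a distal structure or in an $o$-minimal expansion of a group, either has few points on finite grids in general position or comes from an abelian group. We give a short proof, with the same exponents, which treats the two cases together. The count is a single application of the cutting lemma. The group comes from an Eckmann-Hilton computation, and the group configuration theorem is not needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{History}
Elekes and R\'onyai \cite{ER} showed that a real polynomial in two variables expands finite sets unless it is built from addition or from multiplication. Elekes and Szab\'o \cite{ES} traced this to algebraic groups: a complex surface with nearly $n^2$ points on $n\times n\times n$ grids is either a cylinder or in correspondence with a group law. Explicit exponents in arities three and four are due to Raz, Sharir and de Zeeuw \cite{RSZ3,RSZ4}. Bays and Breuillard \cite{BB} treated complex varieties of every arity and dimension, and Chernikov and Starchenko \cite{CS} treated ternary relations in strongly minimal reducts of distal structures.

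Chernikov, Peterzil and Starchenko \cite{CPS} then proved a theorem for all arities and dimensions, in stable and in $o$-minimal structures, with explicit exponents. The purpose of this paper is to give a simpler proof of it.

\subsection{The setting}
Fix $s\ge3$, an $\CL$-structure $\CM$, definable sets $X_1,\dots,X_s$ and a definable relation $Q\subseteq X_1\times\dots\times X_s$. We assume that $Q$ is \emph{fiber-algebraic}: for some $d$, any $s-1$ coordinates extend to at most $d$ points of $Q$. A set is \emph{small} if its size is at most $|\CL|$. There are two settings, each with its own notion of a \emph{thin} definable subset of $X_i$.
\begin{itemize}
\item[(S)] $\CM=\CM^{\mathrm{eq}}$ is stable and $|\CL|^+$-saturated. It is interpretable in a distal structure, or its theory has a distal expansion. Each $X_i$ carries a non-algebraic type $\mfp_i\in S(\CM)$. A set is thin if it is not in $\mfp_i$, that is, if its $\mfp$-dimension is $0$.
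\item[(O)] $\CM$ is an $\aleph_0$-saturated $o$-minimal expansion of a group. The sets $X_i$ and $Q$ are $\emptyset$-definable, and $\dim X_i=m\ge1$. A set is thin if its dimension is less than $m$.
\end{itemize}

\begin{defn}
The relation $Q$ has \emph{$\gamma$-power saving} if there are definable families $\CF_i$ of thin subsets of $X_i$ such that
\[|Q\cap(A_1\times\dots\times A_s)|=O_\nu(n^{s-1-\gamma})\]
whenever $A_i\subseteq X_i$, $|A_i|\le n$, and $|A_i\cap F|\le\nu$ for all $i$ and all $F\in\CF_i$.
\end{defn}

For $s=3$ we also use the relation
\[Q^*=\{(x_2,x_3,x_2',x_3'):\exists x_1\,(Q(x_1,x_2,x_3)\wedge Q(x_1,x_2',x_3'))\},\]
which is fiber-algebraic with $d^2$ in place of $d$.

In (S), fix $t\ge2$ such that $Q$ (if $s\ge4$) or $Q^*$ (if $s=3$), read as a binary relation between any two coordinates and the rest, has a distal cell decomposition of exponent $t$. Such a $t$ exists; see Section~\ref{sec:cut}. In (O), put $t=4m-2$. In both settings let
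\[\gamma=\frac1{2t-1}\ \text{ if }s\ge4,\qquad \gamma=\frac1{4t-2}\ \text{ if }s=3.\]
In (O) these numbers are $\frac1{8m-5}$ and $\frac1{16m-10}$.

\subsection{Main theorem}
The following is \cite[Theorem (C)]{CPS}, in the detailed form of Theorems 5.24 and 6.4 there. We write $\mu_N(a)$ for the intersection of all $N$-definable neighborhoods of $a$.

\begin{thmA}
Suppose that $Q$ does not have $\gamma$-power saving.
\begin{enumerate}
\item In \textup{(S)}, there are a small set $A\subseteq\CM$, a connected abelian group $G$ type-definable over $A$, a point $\bar a\in Q$ and $g_1,\dots,g_s\in G$ such that:
\begin{itemize}
\item $g_1,\dots,g_{s-1}$ are independent generics over $A$, and $g_1+\dots+g_s=0$;
\item each $a_i$ realizes $\mfp_i|_A$ and is inter-algebraic with $g_i$ over $A$.
\end{itemize}
\item In \textup{(O)}, there is $\bar a\in Q$ of dimension $(s-1)m$ with the following property. Over $N=\dcl(\bar a)$ there are a type-definable abelian group $G$ of dimension $m$ and definable bijections $\pi_i\colon\mu_N(a_i)\cap X_i\to G$, with $\pi_i(a_i)=0$, such that on their domains
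\[Q(x_1,\dots,x_s)\iff\pi_1(x_1)+\dots+\pi_s(x_s)=0.\]
\end{enumerate}
\end{thmA}

The refinement of (1) for definable families \cite[Theorem 5.27]{CPS} is recovered in Section~\ref{sec:fam}.

\subsection{Outline of the paper}
The proof in \cite{CPS} derives a Zarankiewicz-type bound and iterates it. It then establishes a dichotomy and constructs a group, separately in each setting. In the stable case the dichotomy uses irreducible components and canonical bases. The construction of the group reworks the proof of the group configuration theorem with extra parameters, runs an induction over the coordinates, and appeals to the abelian group configuration theorem for commutativity. We replace these arguments by the following three.

\subsubsection{One count (Section~\ref{sec:count})}
We define a subset $R\subseteq Q$ by asking that a point lie on many $4$-cycles. One cutting bounds $Q\setminus R$. At a generic point of $R$, the $4$-cycle itself shows that the point is an abelian polygon. The argument is the same in both settings.

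\subsubsection{One computation (Section~\ref{sec:EH})}
Solve $Q$ for its first coordinate. Each of the other coordinates then acts on the first through a binary operation. Since there are at least three such operations, they coincide and are commutative and associative. This gives the whole equation $x_1+\dots+x_s=0$ at once.

\subsubsection{From correspondences to functions (Section~\ref{sec:stable})}
In (O), one can solve $Q$ locally. In (S), we show that over a model all coordinates of an abelian polygon can be made definable from the others simultaneously.

\medskip
Section~\ref{sec:main} combines these steps. We use no result of \cite{CPS}. Apart from basic stability theory \cite{Pil} and $o$-minimality \cite{vdD}, we quote only Facts~\ref{fact:cut} and~\ref{fact:chunk}: the distal cutting lemma with its exponents, and the group chunk theorem. The proof in \cite{CPS} relies on both as well.

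Several ideas are borrowed. The overall plan and the notion of an abelian polygon come from \cite{CPS}, where a related unpublished result of Hrushovski is also reported. Counting incidences cell by cell goes back to \cite{CEGSW}, and pairs of points in a common cell are used in \cite{Sol}. The passage from $Q$ to $Q^*$ follows \cite{RSZ3,CPS}. Lemma~\ref{lem:EH} is a variant of the argument of Eckmann and Hilton \cite{EH}; compare \cite[Theorem (E)]{CPS} and, for reducible quasigroups, \cite{Zas}. Coding finite sets of conjugates is Hrushovski's device from the group configuration theorem \cite[Chapter 5]{Pil}. Lemma~\ref{lem:coheir} is standard; compare \cite[Lemma 1.5]{PKM}.

\section{Counting points on grids}\label{sec:count}

We work in a monster model $\MM\succ\CM$. In (S) we name by constants a small submodel of $\CM$ over which $Q$, the $X_i$ and the $\mfp_i$ are defined. The symbol $\ind$ denotes forking independence in (S) and $\dcl$-independence in (O). We write $a_{\ne i}$, $a_{\ne i,j}$, and so on, for $\bar a$ with the indicated entries removed.

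\subsection{Thin sets and generic points}
A tuple in a product of some of the $X_i$ is \emph{generic over $C$} if its entries are independent over $C$ and none lies in a thin $C$-definable set. A $C$-definable subset of the product is \emph{thin} if it contains no such tuple. For a product of $k$ factors, this says that the set is not in the product of the corresponding types $\mfp_i$, or that its dimension is less than $km$. Thus thin sets are closed under finite unions, and thinness is a definable condition in families. If $Y\subseteq X_i\times Z$ is thin, then so is the set of $x\in X_i$ whose fiber $Y_x$ is not thin.

A \emph{generic point of $Q$} is a point $\bar a\in Q$ such that every $a_{\ne i}$ is generic over $\emptyset$. In (O) this just means that $\dim(\bar a)=(s-1)m$.

By \emph{the grid} we mean a product $A_1\times\dots\times A_s$ as in the definition of power saving. We enlarge the families $\CF_i$ finitely many times as we go, independently of the grid. Implied constants may depend on $\nu$.

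\begin{lem}\label{lem:thin}
\begin{enumerate}
\item Given a definable family of thin subsets of a product of $k\ge1$ factors, we may assume that each member has at most $k\nu n^{k-1}$ grid points.
\item A definable $E\subseteq Q$ has $1$-power saving if its projection to some $s-1$ coordinates is thin.
\item A $\emptyset$-definable $E\subseteq Q$ has $1$-power saving if it contains no generic point of $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $k=1$, add the family to $\CF_i$. For $k>1$ and a member $Y$, the $x$ with $Y_x$ not thin form a thin set, so they contribute at most $\nu n^{k-1}$ points. By induction the other $x$ contribute at most $n\cdot(k-1)\nu n^{k-2}$.

(2) follows from (1) and fiber-algebraicity. In (3), by compactness, $E$ is a union of $s$ sets as in (2).
\end{proof}

\subsection{Cuttings}\label{sec:cut}
For $E\subseteq U\times V$, let $E_u\subseteq V$ and $E^v\subseteq U$ denote the fibers. A set \emph{crosses} $P$ if it contains some but not all points of $P$. A \emph{distal cell decomposition of exponent $t$} for $E$ covers $U$, for each non-empty finite $B\subseteq V$, by $O(|B|^t)$ cells crossed by no $E^v$ with $v\in B$. The cells must be defined uniformly from boundedly many elements of $B$; see \cite[Section 2]{CGS}.

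We say that $E$ has \emph{cuttings of exponent $t$} if, for all finite $A\subseteq U$, $B\subseteq V$ and all $r\ge1$, the set $A$ can be partitioned into $O(r^t)$ parts, each crossed by $E^v$ for at most $|B|/r$ elements $v\in B$.

\begin{fact}\label{fact:cut}
\begin{enumerate}
\item \cite[Theorem 3.2 and Remark 3.3]{CGS} A relation with a distal cell decomposition of exponent $t$ has cuttings of exponent $t$.
\item \cite[Fact 2.9]{CGS} Every relation definable in a distal structure has a distal cell decomposition of some finite exponent.
\item \cite[Theorem 4.1 and its proof]{And} In an $o$-minimal expansion of a group, if $U=M^k$ with $k\ge2$, the exponent can be taken to be $2k-2$.
\end{enumerate}
\end{fact}

Having cuttings is a property of the finite subgraphs of $E$. So it passes to interpreted relations, by choosing representatives, and to elementarily equivalent structures, by counting the parameters of $E$ among the variables $v$. It can also be checked on each piece of a finite partition of $U$. In (O), the set $X_i\times X_j$ is a finite union of cells that embed definably in $M^{2m}$. Hence in both settings $Q$, respectively $Q^*$, has cuttings of exponent $t$ with $U$ the product of any two coordinates.

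\subsection{The dichotomy}\label{sec:dich}
Assume that $s\ge4$. For each pair $i<j$ fix a third index $k$, and write points as $(u,v)$, where
\[u=(x_i,x_j),\qquad v=(x_k,w),\qquad w=x_{\ne i,j,k}.\]

\begin{defn}
Write $u\sim u'$ if the projection of $Q_u\cap Q_{u'}$ to the coordinates $w$ is not thin. Let $R_{ij}$ be the set of $(u,v)\in Q$ such that the projection of $\{u'\in Q^v:u'\sim u\}$ to $X_i$ is not thin. Put $R=\bigcap_{i<j}R_{ij}$.
\end{defn}

These sets are $\emptyset$-definable. For the relation $x_1+\dots+x_s=0$ in a group, $u\sim u'$ says that $x_i+x_j=x_i'+x_j'$, and $R=Q$.

\begin{prop}\label{prop:count}
The set $Q\setminus R$ has $\gamma$-power saving, where $\gamma=\frac1{2t-1}$.
\end{prop}

\begin{proof}
It suffices to treat $Q\setminus R_{ij}$. Write the grid as $A\times B$, where $A=A_i\times A_j$. By Lemma~\ref{lem:thin}(1) and fiber-algebraicity we may assume:
\begin{enumerate}[(a)]
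\item if $u\not\sim u'$, then $|Q_u\cap Q_{u'}\cap B|=O(n^{s-4})$;
\item if $(u,v)\in Q\setminus R_{ij}$, then at most $d\nu$ points $u'\in Q^v\cap A$ satisfy $u'\sim u$.
\end{enumerate}
Take a cutting for $Q$ with $r=n^{2\gamma}$, so that $r^t=n^{1+\gamma}$. After subdividing the large parts, we have a partition of $A$ into $O(n^{1+\gamma})$ parts of size $O(n^{1-\gamma})$, each crossed by $Q^v$ for at most $n^{s-2-2\gamma}$ elements $v\in B$.

Let $(u,v)$ be a grid point of $Q\setminus R_{ij}$, and let $P$ be the part containing $u$. There are three cases.

\emph{Some $u'\in P\cap Q^v$ has $u'\not\sim u$.} Choosing $u$, then $u'$, then $v$, and using (a), we find $O(n^2\cdot n^{1-\gamma}\cdot n^{s-4})=O(n^{s-1-\gamma})$ such points. In the other two cases $|P\cap Q^v|\le d\nu$ by (b).

\emph{The set $Q^v$ crosses $P$.} Choosing $P$, then $v$, then $u$, we find $O(n^{1+\gamma}\cdot n^{s-2-2\gamma})=O(n^{s-1-\gamma})$ such points.

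\emph{The set $Q^v$ contains $P$.} Then $|P|\le d\nu$, which leaves $O(n^{1+\gamma})$ choices for $u$. Each has at most $dn^{s-3}$ choices for $v$. The total is $O(n^{s-2+\gamma})$, which suffices because $\gamma\le\frac12$.
\end{proof}

\begin{defn}[\cite{CPS}]
A tuple $(a_1,\dots,a_s)$ of elements not algebraic over $C$ is an \emph{$s$-gon over $C$} if any $s-1$ entries are independent over $C$ and $a_i\in\acl(Ca_{\ne i})$ for all $i$. It is \emph{abelian} if for all $i\ne j$
\[a_ia_j\ind_{H_{ij}}a_{\ne i,j},\qquad\text{where }H_{ij}=\acl(Ca_ia_j)\cap\acl(Ca_{\ne i,j}).\]
\end{defn}

This notion is preserved if entries are replaced by inter-algebraic ones, or if $C$ is enlarged independently from $\bar a$. As each entry is algebraic over $C$ and the others, an abelian $s$-gon satisfies
\begin{equation}\label{eq:split}
a_i\in\acl(H_{ij}\,a_j)\quad\text{and}\quad a_k\in\acl(H_{ij}\,a_{\ne i,j,k})\qquad(i,j,k\text{ distinct}).
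\end{equation}

\begin{prop}\label{prop:gon}
If $\bar a\in R$ is a generic point of $Q$, then $\bar a$ is an abelian $s$-gon over some finite set $C$ with $\bar a\ind C$.
\end{prop}

\begin{proof}
Start with $C=\emptyset$ and go through the pairs $i<j$, writing $\bar a=(u,v)$ and $v=(a_k,w)$. Choose $u'=(x_i',x_j')\in Q^v$ with $u'\sim u$ and $x_i'$ generic over $C\bar a$. Choose $v'=(x_k',w')\in Q_u\cap Q_{u'}$ with $w'$ generic over $C\bar au'$. Add $x_i'$ and $w'$ to $C$. At the end $\bar a\ind C$, so $\bar a$ is an $s$-gon over $C$.

Fix a pair. From $Q(u',v)$ we get $x_j'\in\acl(Cv)$. From $Q(u,v')$ and $Q(u',v')$ we get $x_k'\in\acl(Cu)$, and then $x_j'\in\acl(Cu)$. Hence $x_j'\in H_{ij}$, and $Q(u',v)$ gives $v\in\acl(H_{ij}w)$. Since $u\ind_Cw$ and $C\subseteq H_{ij}\subseteq\acl(Cu)$, we have $u\ind_{H_{ij}}w$. Therefore $u\ind_{H_{ij}}v$.
\end{proof}

\section{Recovering the group law from a function}\label{sec:EH}

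\subsection{The Eckmann-Hilton computation}
Suppose we are given sets $Y_1,\dots,Y_s$, base points $e_1,\dots,e_s$ and a function $f(x_2,\dots,x_s)$ with $f(e_2,\dots,e_s)=e_1$, in one of two situations.
\begin{itemize}
\item \emph{The total case.} Here $e_i\in Y_i$, and $f$ maps $Y_2\times\dots\times Y_s$ to $Y_1$. All tuples in this product are called \emph{admissible}.
\item \emph{The generic case.} The theory is stable, $Y_i$ is the set of realizations of a non-algebraic type over a model $N$, $e_i\in N$, and $f$ is $N$-definable. A tuple is \emph{admissible} if $x_j\in Y_j\cup\{e_j\}$ for all $j$ and its entries are independent over $N$. We require that $f$ map admissible tuples other than $(e_2,\dots,e_s)$ into $Y_1$.
\end{itemize}
Let $\bar x^j$ denote $\bar x$ with $x_j$ replaced by $e_j$, and put
\[\pi_j(x)=f(e_2,\dots,e_{j-1},x,e_{j+1},\dots,e_s).\]
Assume that each $\pi_j$, $j\ge2$, is a bijection from $Y_j$ to $Y_1$. Define $+$ on $Y_1$ by
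\[\pi_2(x)+\pi_3(y)=f(x,y,e_4,\dots,e_s).\]

\begin{lem}\label{lem:EH}
Let $s\ge4$. Suppose that there are binary operations $*_2,\dots,*_s$ such that
\begin{equation}\label{eq:act}
f(\bar x)=x_j*_jf(\bar x^j)\qquad\text{for all admissible $\bar x$ with }x_j\in Y_j.
\end{equation}
Then $+$ is commutative and associative, and
\[f(x_2,\dots,x_s)=\pi_2(x_2)+\dots+\pi_s(x_s).\]
In the generic case these three identities are asserted for independent arguments from the sets $Y_i$.
\end{lem}

\begin{proof}
Identify $Y_j$ with $Y_1$ through $\pi_j$, and write $0$ for all base points. Evaluate $f$ with $y$ in place $j$, $z$ in place $k\ne j$ and $0$ elsewhere. By \eqref{eq:act},
\[y*_jz=z*_ky.\]
There is a third place $l$, so $y*_jz=z*_ly=y*_kz$. Hence all the operations agree with $*_2$, which is $+$, and $+$ is commutative. Now \eqref{eq:act} reads $f(\bar x)=x_j+f(\bar x^j)$, and induction gives the formula for $f$. Finally,
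\[x+(y+z)=f(x,y,z,0,\dots,0)=z+(x+y)=(x+y)+z.\]
In the generic case $x_j$ is independent from $f(\bar x^j)$, so the operations were compared only on independent pairs.
\end{proof}

\subsection{The $o$-minimal case}\label{sec:omin}
Assume (O), let $s\ge3$, and let $\bar a$ be a generic point of $Q$. We use two standard facts. A $C$-definable subset of a product of the $X_i$ that contains a tuple generic over $C$ contains a relative neighborhood of it. A $C$-definable function is continuous near such a tuple.

Order the finite fibers of $Q$ lexicographically. These facts show that near $\bar a$, for each $i$, the set $Q$ is the graph of a continuous $\emptyset$-definable function of $x_{\ne i}$, defined on a neighborhood of $a_{\ne i}$. Take a small model $N$ containing $\bar a$, and put $Y_i=\mu_N(a_i)\cap X_i$. Then any $s-1$ coordinates from the $Y_i$ extend to exactly one point of $Q\cap\prod_iY_i$.

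Let $f$ be the function giving the first coordinate, and let $e_i=a_i$. We are in the total case, and the $\pi_j$ are bijections. Call $\bar a$ \emph{additive} if the three identities of Lemma~\ref{lem:EH} hold. This does not depend on $N$. Indeed, the maps involved are restrictions of fixed $\bar a$-definable maps. By compactness and $N\prec\MM$, the identities hold on the $Y_i$ if and only if they hold on some neighborhoods of the base points.

\begin{lem}\label{lem:add}
If $\bar a$ is additive, then it satisfies the conclusion of Theorem \textup{(A.2)}.
\end{lem}

\begin{proof}
The tuple $\bar a$ has a non-zero coordinate, so by definable choice $N=\dcl(\bar a)$ is a model. For this $N$, the operation $+$ on $Y_1$ is commutative and associative, with neutral element $a_1$. The equation $y+z=a_1$ has a unique solution $z\in Y_1$, which is a definable function of $y$. So $G=(Y_1,+)$ is an abelian group, type-definable over $N$. It has dimension $m$ because $a_1$ is generic in $X_1$. Take $\pi_2,\dots,\pi_s$ as above and $\pi_1(x)=-x$.
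\end{proof}

\begin{prop}\label{prop:omin}
If $s\ge4$, $\bar a\ind C$, and $\bar a$ is an abelian $s$-gon over the finite set $C$, then $\bar a$ is additive.
\end{prop}

\begin{proof}
Choose $N$ containing $C\bar a$. As $a_{\ne1}$ is generic over $C$, all points of $Q\cap\prod_iY_i$ have the type of $\bar a$ over $C$. Fix $j\ge2$. By \eqref{eq:split} and $\acl=\dcl$, there are a finite tuple $\xi$ from $H_{1j}$ and $C$-definable functions $g,h,k$ with
\[a_1=k(\xi,a_j),\qquad \xi=g(a_{\ne1,j})=h(a_1,a_j).\]
For $\bar x\in Y_2\times\dots\times Y_s$, apply these equations to the points $(f(\bar x),\bar x)$ and $(f(\bar x^j),\bar x^j)$. We get
\[f(\bar x)=k\big(g(x_{\ne1,j}),x_j\big)=k\big(h(f(\bar x^j),a_j),x_j\big).\]
This is \eqref{eq:act}, so Lemma~\ref{lem:EH} applies.
\end{proof}

\section{Abelian polygons in stable theories}\label{sec:stable}

In this section $T=T^{\mathrm{eq}}$ is any stable theory. We prove the form of \cite[Theorem (F)]{CPS} that we need, in which the base is extended to a model.

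\begin{thm}\label{thm:gon}
Let $s\ge4$, and let $\bar a$ be an abelian $s$-gon over a small set $C$. There are a small model $N\supseteq C$ with $\bar a\ind_CN$, a connected abelian group $G$ type-definable over $N$, and elements $g_1,\dots,g_s\in G$ with sum $0$, such that each $g_i$ is generic over $N$ and inter-algebraic with $a_i$ over $N$.
\end{thm}

Any $s-1$ of the $g_i$ are then independent over $N$. The last step of the proof uses the group chunk theorem of Weil and Hrushovski.

\begin{fact}[{\cite{Hr}, \cite[Theorem 5.23]{Poi}}]\label{fact:chunk}
Let $p$ be a type over a model $N$, and let $+$ be an $N$-definable partial operation. Suppose that, working over $N$, for independent realizations $x,y,z$ of $p$:
\begin{itemize}
\item $x+y$ realizes $p$ and is independent from each of $x$ and $y$;
\item each of $x,y,x+y$ is definable from the other two;
\item $(x+y)+z=x+(y+z)$.
\end{itemize}
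Then there are a connected group $G$ type-definable over $N$ and an $N$-definable bijection $\iota$ from $p$ onto the generic type of $G$, such that $\iota(x+y)=\iota(x)\iota(y)$ for independent $x,y$.
\end{fact}

If $+$ is commutative on independent pairs, then $G$ is abelian. Indeed, every element of $G$ is a product of two elements generic over any given $g$. So generic elements are central, and they generate $G$.

Enlarge $C$ to a small model $N_0$ independent from $\bar a$, and name $N_0$ by constants. Put $\hat a_i=\acl(a_i)$. For $b\in\acl(B)$, let $[b/B]$ be the imaginary coding the finite set of conjugates of $b$ over $B$. It lies in $\dcl(B)$ and in every algebraically closed set that contains all these conjugates, and $b$ is algebraic over it.

\begin{lem}\label{lem:coheir}
Suppose that $c\ind B$ and $e\in\acl(B)$.
\begin{enumerate}
\item If $e\in\dcl(Bc)$, then $e\in\dcl(B)$.
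\item If $B=B_1\cup B_2$ and $e\in\dcl(\acl(B_1c)\cup\acl(B_2c))$, then we have $e\in\dcl(\acl(B_1)\cup\acl(B_2))$.
\end{enumerate}
\end{lem}

\begin{proof}
Each hypothesis is witnessed by a formula in $\tp(c/\acl(B))$. In (2) the formula says that $e=h(y_1,y_2)$ for some solutions $y_l$ of formulas $\theta_l(y,b_l,c)$ that have at most $K$ solutions each. Here $h$ is a $\emptyset$-definable function and $b_l$ is a tuple from $B_l$. The type is finitely satisfiable in the model $N_0$, so $c$ can be replaced in the formula by a tuple of constants.
\end{proof}

\subsection{Step 1. Each entry is definable from the closures of the others}
Let $j\ne k$, and put $D_{jk}=H_{jk}\cap\dcl(\bar a)$. The set $H_{jk}$ is invariant over $\bar a$, so $[h/\bar a]\in D_{jk}$ for all $h\in H_{jk}$. Hence $H_{jk}=\acl(D_{jk})$. We claim that
\begin{equation}\label{eq:D}
D_{jk}\subseteq\dcl(\hat a_j\cup\hat a_k).
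\end{equation}
Choose two further indices $l,l'$, and let $c$ enumerate $H_{jl}$ together with $a_{\ne j,k,l,l'}$. Since $ca_k\subseteq\acl(a_{\ne j,l})$, we have $a_j\ind ca_k$. Since $c\subseteq\acl(a_{\ne k,l'})$, we have $a_k\ind c$. Thus $c\ind a_ja_k$. By \eqref{eq:split}, $a_l\in\acl(a_jc)$ and $a_{l'}\in\acl(a_kc)$. So every entry of $\bar a$ lies in $\acl(a_jc)\cup\acl(a_kc)$, and Lemma~\ref{lem:coheir}(2) gives \eqref{eq:D}.

Now let $\sigma$ be an automorphism fixing $\hat a_2\cup\dots\cup\hat a_s$ pointwise, and let $2\le j\le s-1$. By \eqref{eq:split}, $a_1$ is algebraic over $D_{js}\,a_{\ne1,j,s}$. By \eqref{eq:D}, $\sigma$ fixes this set pointwise, and the set is contained in $\acl(a_{\ne j,s})$. As $a_1,\dots,a_{s-1}$ are independent,
\[\sigma(a_1)\in\bigcap_{j=2}^{s-1}\acl(a_{\ne j,s})=\hat a_1.\]
Therefore $[a_1/\hat a_2\cup\dots\cup\hat a_s]$ is inter-algebraic with $a_1$. The same holds for every index. Replacing each $a_i$ by the corresponding code does not change any $\hat a_i$, so we may assume that
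\[a_i\in\dcl\Big(\bigcup_{j\ne i}\hat a_j\Big)\qquad\text{for all }i.\]

\subsection{Step 2. Each entry is definable from the others}
By Step 1 there are finite tuples $b_1,\dots,b_s$ such that
\begin{equation}\label{eq:b}
b_i\in\acl(a_i)\quad\text{and}\quad a_i\in\dcl(b_i)\cap\dcl(b_{\ne i})\qquad\text{for all }i.
\end{equation}
Fix $j$ and put $y=[b_j/b_{\ne j}]\in\dcl(b_{\ne j})$. Conjugates of $b_j$ over $b_{\ne j}$ are conjugates over $a_j$, so $y$ is inter-algebraic with $a_j$.

For $i\ne j$, write $a_i=h(b_j,b_{\ne i,j})$ with $h$ a $\emptyset$-definable function. Since $a_i\in\dcl(b_i)$, the same equation holds for every conjugate of $b_j$ over $b_{\ne j}$. Hence $a_i\in\dcl(y\,b_{\ne i,j})$.

So \eqref{eq:b} remains true when both $a_j$ and $b_j$ are replaced by $y$. Do this for $j=1,\dots,s$ in turn. At the end $a_i=b_i$, so we may assume that
\[a_i\in\dcl(a_{\ne i})\qquad\text{for all }i.\]
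Write $a_1=f(a_2,\dots,a_s)$ with $f$ a $\emptyset$-definable function, and let $p_i=\tp(a_i)$. By stationarity, $(f(\bar x),\bar x)\equiv\bar a$ for all independent realizations $x_2,\dots,x_s$ of $p_2,\dots,p_s$.

\subsection{Step 3. Changing one argument}
Fix $j\ge2$, let $a_j'\models p_j$ be independent from $\bar a$, and put $a_1'=f(a_2,\dots,a_j',\dots,a_s)$. We claim that
\begin{equation}\label{eq:move}
a_1'\in\dcl(a_1a_ja_j').
\end{equation}
By stationarity, $(a_1',a_j')$ and $(a_1,a_j)$ have the same type over $\acl(a_{\ne1,j})$, which contains $H_{1j}$. So \eqref{eq:split} gives
\[a_1'\in\acl(H_{1j}a_j')\subseteq\acl(a_1a_ja_j').\]
Choose $k\ne1,j$ and put $w=a_{\ne1,j,k}$. By Step 2, $a_k\in\dcl(a_1a_jw)$, so $a_1'\in\dcl(a_1a_ja_j'w)$. As $w\ind a_1a_ja_j'$, Lemma~\ref{lem:coheir}(1) gives \eqref{eq:move}.

\subsection{Step 4. The group}
Choose a copy $\bar e\equiv\bar a$ and a small model $N\supseteq N_0\bar e$ with $\bar a\ind N$. Let $Y_i$ be the set of realizations of $p_i|_N$. We check that Lemma~\ref{lem:EH} applies in its generic case.

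Let $\bar x$ be admissible with $x_j\in Y_j$, and let $v$ be the tuple of its other entries. The entries of $\bar x$ are independent over $\emptyset$, so $(f(\bar x),\bar x)\equiv\bar a$. Thus $f(\bar x)$ is independent from $v$, and it is inter-definable with $x_j$ over $v$. As $x_j\ind Nv$, it follows that $f(\bar x)\ind Nv$. In particular $f(\bar x)\in Y_1$.

It follows that $\pi_j$ is an injection of $Y_j$ into $Y_1$. It is onto because $Y_1$ is given by a complete type over $N$. It also follows that $+$ satisfies the first two hypotheses of Fact~\ref{fact:chunk}. Finally, \eqref{eq:move}, applied to the tuple $\bar x^j$ and the new argument $x_j$, expresses $f(\bar x)$ as a fixed definable function of $f(\bar x^j)$, $e_j$ and $x_j$. This is \eqref{eq:act}.

By Lemma~\ref{lem:EH}, the operation $+$ is generically commutative and associative, and $a_1=\pi_2(a_2)+\dots+\pi_s(a_s)$. Fact~\ref{fact:chunk} gives a connected abelian group $G$ and a map $\iota$. The elements $g_1=-\iota(a_1)$ and $g_j=\iota(\pi_j(a_j))$ for $j\ge2$ are as required. This proves Theorem~\ref{thm:gon}.\qed

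\section{Proof of the main theorem}\label{sec:main}

It suffices to find the required data in $\MM$. By saturation, an automorphism then moves $A\bar a\bar g$ in (S), or $\bar a$ in (O), into $\CM$. Suppose that $Q$ does not have $\gamma$-power saving.

\subsection{The case $s\ge4$}
By Proposition~\ref{prop:count} and Lemma~\ref{lem:thin}(3), the set $R$ contains a generic point $\bar a$ of $Q$. By Proposition~\ref{prop:gon}, it is an abelian $s$-gon over a finite set $C$ with $\bar a\ind C$. In (O), apply Proposition~\ref{prop:omin} and Lemma~\ref{lem:add}. In (S), apply Theorem~\ref{thm:gon} and take $A=N$. Each $a_i$ is generic and independent from $N$, so it realizes $\mfp_i|_N$.\qed

\subsection{The case $s=3$}\label{sec:three}
Apply Section~\ref{sec:dich} to $Q^*$. This gives $R\subseteq Q^*$ such that $Q^*\setminus R$ has $2\gamma$-power saving. Let
\[W=\{(x_1,x_2,x_3,x_2',x_3'):Q(x_1,x_2,x_3)\wedge Q(x_1,x_2',x_3')\}.\]
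We claim that $W$ has a point $(a_1,a_2,a_3,a_2',a_3')$ such that $a_1$ is generic and $a^*=(a_2,a_3,a_2',a_3')$ is a generic point of $Q^*$ lying in $R$.

Suppose not. By compactness there are a thin set $F\subseteq X_1$ and a set $E\subseteq Q^*$ such that every point of $W$ has its first coordinate in $F$ or its last four in $E$. Here $E$ is the union of $Q^*\setminus R$ and four sets as in Lemma~\ref{lem:thin}(2), so it has $2\gamma$-power saving. Thus $W$ has at most $\nu(dn)^2+O(n^{3-2\gamma})$ points in $A_1\times(A_2\times A_3)^2$. By the Cauchy-Schwarz inequality,
\[|Q\cap(A_1\times A_2\times A_3)|^2\le n\,|W\cap(A_1\times(A_2\times A_3)^2)|=O(n^{4-2\gamma}).\]
This contradicts our assumption on $Q$ and proves the claim. By Proposition~\ref{prop:gon}, $a^*$ is an abelian $4$-gon over a finite set $C$ with $a^*\ind C$.

\emph{In \textup{(S)}}, Theorem~\ref{thm:gon} gives $N$, $G$ and generics with $g_2+g_3+g_2'+g_3'=0$. Put $A=N\cup\{a_3'\}$ and $g_1=g_2'+g_3'$. Over $A$, the elements $g_1,g_2',a_2',a_1$ are inter-algebraic. The elements $g_2,g_3$ are independent generics over $A$, hence so are $g_1,g_2$. Finally, $a_2a_3\ind A$ and $a_1\in\acl(a_2a_3)$. So each $a_i$ is generic and independent from $A$, and it realizes $\mfp_i|_A$.

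\emph{In \textup{(O)}}, both $\bar a=(a_1,a_2,a_3)$ and $(a_1,a_2',a_3')$ are generic points of $Q$. Use the notation of Section~\ref{sec:omin}, over a model containing all five entries. List the entries of $a^*$ in the order $a_2',a_2,a_3,a_3'$, and let $f^*$ be the resulting function. The formula $Q(x_1,x_2',a_3')$ defines a bijection $\phi$ between the infinitesimal neighborhoods of $a_1$ and $a_2'$. By the definition of $Q^*$ and uniqueness,
\[f^*(x_2,x_3,a_3')=\phi(f(x_2,x_3)).\]
Hence $\phi$ carries the operation $+$ of $\bar a$ to that of $a^*$. The latter is commutative and associative by Proposition~\ref{prop:omin}. For $s=3$ the formula for $f$ is the definition of $+$. So $\bar a$ is additive, and Lemma~\ref{lem:add} applies.\qed

\begin{rem}
In (O), the group operation of $\CM$ was used only for definable choice and for Fact~\ref{fact:cut}(3). Every $o$-minimal structure has decompositions of exponent $2k-1$ \cite[Theorem 4.1]{And}. So if $\CM$ merely has definable Skolem functions, the proof works with $t=4m-1$, as is also observed in \cite{CPS}.
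\end{rem}

\subsection{Uniformity in families}\label{sec:fam}
This subsection is not needed for Theorem (A). We work in (S), without the distality assumption. Call $Q$ \emph{irreducible} if, over any set of parameters defining it, all points of $Q$ with at least one generic $(s-1)$-subtuple have the same type. The absolutely $\mfp$-irreducible relations of \cite{CPS} have this property.

A family of relations $Q\subseteq U\times V$ has the \emph{$\gamma$-ST property} of \cite{CPS} if, for every function $c$, the following holds uniformly in the family. Let $A\subseteq U$ and $B\subseteq V$ have sizes at most $n^2$ and $n^{s-2}$, and let $\kappa\ge2$. If for each $v\in B$ at most $c(\kappa)n^{s-4}$ elements $v'\in B$ satisfy $|Q^v\cap Q^{v'}\cap A|\ge\kappa$, then $|Q\cap(A\times B)|=O_\kappa(n^{s-1-\gamma})$.

\begin{prop}\label{prop:fam}
Let $s\ge4$, $0<\gamma\le1$, and let $\CQ$ be a definable family of irreducible fiber-algebraic relations. Suppose that for all pairs of coordinates $\CQ$ has the $\gamma$-ST property, or that for all pairs it has uniform cuttings of exponent $t\ge2$ with $\gamma=\frac1{2t-1}$. Then some definable subfamily $\CQ'$ has uniform $\gamma$-power saving, and all other members satisfy the conclusion of Theorem \textup{(A.1)}.
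\end{prop}

\begin{proof}
By compactness $d$ is uniform. Let $\CQ'$ consist of those $Q$ for which some projection of $R$ to $s-1$ coordinates is thin. Genericity below is over the parameters of $Q$. If $Q\notin\CQ'$, then by irreducibility $R$ contains a generic point of $Q$, and we conclude as before. If $\CQ$ has cuttings, the bounds of Lemma~\ref{lem:thin}(2) and Proposition~\ref{prop:count} are uniform on $\CQ'$, and we are done.

Assume the $\gamma$-ST property, and let $Q\in\CQ'$. By Lemma~\ref{lem:thin}(2) we may assume that no projection of $Q$ to $s-1$ coordinates is thin. Then $Q$ has a generic point $\bar a$, and $\bar a\notin R_{ij}$ for some pair. Write $v\approx v'$ if the projection of $Q^v\cap Q^{v'}$ to $X_i$ is not thin. Let $V_0$ be the set of $v$ such that the projection of $\{v':v'\approx v\}$ to the coordinates $w$ is not thin.

The set $V_0$ is thin. Otherwise choose $v\in V_0$, then $v'\approx v$, then $u,u'\in Q^v\cap Q^{v'}$, with each of $v,w',x_i,x_i'$ generic over the earlier choices. By symmetry $w'$ is generic over $uu'$, so $u'\sim u$ and $(u,v)\in R_{ij}$. But $(u,v)\equiv\bar a$ by irreducibility, a contradiction. Hence only $O(n^{s-2})$ grid points of $Q$ have $v\in V_0$.

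Let $v\notin V_0$. If $v'\not\approx v$, then $Q^v\cap Q^{v'}$ has at most $d\nu$ grid points. For $v'\approx v$ in the grid there are $O(n^{s-4})$ choices of $w'$, and each has at most $d^2$ completions $x_k'$. Indeed, finitely many sets in $\mfp_i$ have a common point $x_i$, which leaves at most $d$ choices for $x_j$ and then at most $d$ for $x_k'$. Now apply the $\gamma$-ST property with $\kappa=d\nu+2$. All these bounds are uniform in $Q$.
\end{proof}

In \cite[Theorem 5.27]{CPS} each relation is a union of boundedly many pieces taken from such families. Let $\CQ'$ consist of the relations that are unions of pieces from the subfamilies just found. Every other relation has a piece in correspondence with a group, so the theorem follows for $s\ge4$.

For $s=3$, it likewise suffices to treat irreducible $Q$ with no thin projection to two coordinates. The hypothesis is that $Q^*$ is a union of pieces with the $2\gamma$-ST property, which we take to be irreducible, as in the proof given there. If all pieces lie in the subfamilies with power saving, the Cauchy-Schwarz inequality gives uniform $\gamma$-power saving for $Q$. Otherwise some piece contains a generic point $a^*$ that is an abelian $4$-gon over an independent finite set. Any corresponding $a_1$ is generic, by the irreducibility of $Q$, and the argument of Section~\ref{sec:three} applies.

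\begin{thebibliography}{99}

\bibitem{And} A. Anderson, \emph{Combinatorial bounds in distal structures}, J. Symb. Log.; arXiv:2104.07769.

\bibitem{BB} M. Bays and E. Breuillard, \emph{Projective geometries arising from Elekes-Szab\'o problems}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{54} (2021), 627--681.

\bibitem{CGS} A. Chernikov, D. Galvin and S. Starchenko, \emph{Cutting lemma and Zarankiewicz's problem in distal structures}, Selecta Math. (N.S.) \textbf{26} (2020); arXiv:1612.00908.

\bibitem{CPS} A. Chernikov, Y. Peterzil and S. Starchenko, \emph{Model-theoretic Elekes-Szab\'o for stable and o-minimal hypergraphs}, Duke Math. J. \textbf{173} (2024). Numbering follows arXiv:2104.02235.

\bibitem{CS} A. Chernikov and S. Starchenko, \emph{Model-theoretic Elekes-Szab\'o in the strongly minimal case}, J. Math. Log. \textbf{21} (2021); arXiv:1801.09301.

\bibitem{CEGSW} K. Clarkson, H. Edelsbrunner, L. Guibas, M. Sharir and E. Welzl, \emph{Combinatorial complexity bounds for arrangements of curves and spheres}, Discrete Comput. Geom. \textbf{5} (1990), 99--160.

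\bibitem{PKM} T. de Piro, B. Kim and J. Millar, \emph{Constructing the hyperdefinable group from the group configuration}, J. Math. Log. \textbf{6} (2006); arXiv:math/0508583.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{EH} B. Eckmann and P. Hilton, \emph{Group-like structures in general categories I}, Math. Ann. \textbf{145} (1962), 227--255.

\bibitem{ER} G. Elekes and L. R\'onyai, \emph{A combinatorial problem on polynomials and rational functions}, J. Combin. Theory Ser. A \textbf{89} (2000), 1--20.

\bibitem{ES} G. Elekes and E. Szab\'o, \emph{How to find groups? (and how to use them in Erd\H{o}s geometry?)}, Combinatorica \textbf{32} (2012), 537--571.

\bibitem{Hr} E. Hrushovski, \emph{Contributions to stable model theory}, Ph.D. thesis, University of California, Berkeley, 1986.

\bibitem{Pil} A. Pillay, \emph{Geometric stability theory}, Oxford University Press, 1996.

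\bibitem{Poi} B. Poizat, \emph{Stable groups}, American Mathematical Society, 2001.

\bibitem{RSZ3} O. Raz, M. Sharir and F. de Zeeuw, \emph{Polynomials vanishing on Cartesian products: the Elekes-Szab\'o theorem revisited}, Duke Math. J. \textbf{165} (2016), 3517--3566.

\bibitem{RSZ4} O. Raz, M. Sharir and F. de Zeeuw, \emph{The Elekes-Szab\'o theorem in four dimensions}, Israel J. Math. \textbf{227} (2018), 663--690.

\bibitem{Sol} J. Solymosi, \emph{Dense arrangements are locally very dense. I}, SIAM J. Discrete Math. \textbf{20} (2006), 623--627.

\bibitem{Zas} T. Zaslavsky, \emph{Associativity in multiary quasigroups: the way of biased expansions}, Aequationes Math. \textbf{83} (2012); arXiv:math/0411268.

\end{thebibliography}

\end{document}
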